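\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bmu}{\overline\mu}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title[Exact number of solutions]{The exact number of solutions of an elliptic problem with a sign-changing critical gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all the solutions of
$$
-\Delta u=\lambda c(x)u+\mu(x)|\nabla u|^2+h(x),\quad u\in H^1_0(\Omega)\cap L^\infty(\Omega) \eqno{(P_\lambda)}
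$$
for small $\lambda>0$, in any dimension $N\ge2$, when $c\geq0$ and the coefficient $\mu$ changes sign along regular hypersurfaces. Under a generic non-resonance condition, the solutions are in one-to-one correspondence with certain partitions of the nodal domains of $\mu$. These partitions do not depend on $\lambda$ and are selected by inequalities between ergodic constants. The partition gives the blow-up profile and the Morse index of the solution. In particular, if $(P_0)$ is solvable and $\mu$ has $k$ nodal domains, each of which either reaches $\partial\Omega$ or is an island in one that does, then $(P_\lambda)$ has exactly $2^k$ solutions, and $\binom kj$ of them have Morse index $j$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain with smooth boundary. We count the solutions of
$$
-\Delta u=\lambda c(x)u+\mu(x)|\nabla u|^2+h(x),\quad u\in H^1_0(\Omega)\cap L^\infty(\Omega) \eqno{(P_\lambda)}
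$$
when $\lambda>0$ is small, without any sign condition on $\mu$ or $h$. We assume throughout that
$$
\left\{\begin{array}{c}
\mu=a\nu, \mbox{ with } a \mbox{ measurable, } 0<\mu_1\le a\le\mu_2, \mbox{ and } \nu\in C^2(\overline\Omega),\\[1mm]
0 \mbox{ is a regular value of } \nu \mbox{ and of } \nu|_{\partial\Omega},\\[1mm]
c,h\in L^\infty(\Omega),\ c\ge0, \mbox{ and } c\not\equiv0 \mbox{ in each component of } \{\nu\ne0\}.
\end{array}\right. \leqno{\mathbf{(A1)}}
$$
By Sard's theorem, the condition on $\mu$ holds for an open dense set of $\mu\in C^2(\overline\Omega)$. It also holds, with $\nu\equiv1$, for every bounded measurable $\mu\ge\mu_1>0$.

Existence in the coercive case goes back to Boccardo, Murat and Puel \cite{BMP88,BMP92}; for $\lambda=0$ see \cite{FM}. Arcoya, De Coster, Jeanjean and Tanaka \cite{ACJT} proved that for $\lambda\le0$ there is at most one solution, whatever the sign of $\mu$. For $\lambda>0$ uniqueness is lost. This was observed by Sirakov \cite{Si}, and studied for constant $\mu$ by Jeanjean and Sirakov \cite{JS} through a variational reformulation which is not available when $\mu$ depends on $x$. It is shown in \cite{ACJT} that if $\mu\ge\mu_1>0$, $h\gneqq0$ and $(P_0)$ is solvable, then a continuum of solutions bifurcates from infinity at $\lambda=0$, so that there are at least two solutions for small $\lambda>0$.

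De Coster and Jeanjean \cite{DJ} removed the sign condition on $h$, and pointed out the difficulty of dispensing with $\mu\ge\mu_1$. Souplet \cite{So} treated degenerate $\mu\ge0$ for $N\le5$ under additional conditions. Later work allows $c$ to change sign \cite{DFJ,DF,RS}, or deals with more general operators \cite{NS,RS}. In all these papers $\mu$ keeps one sign where $c$ is positive; in \cite{DFJ} it may change sign, but only away from the support of $c^+$. Moreover their conclusion for small $\lambda$ is a lower bound, namely two solutions. This leaves open what happens when $\mu$ is truly indefinite, and how many solutions there really are. We answer both questions near $\lambda=0$.
\medskip

Let $Z=\{x\in\overline\Omega:\nu(x)=0\}$. The components of $\Omega\setminus Z$ are the \emph{nodal domains}, and $k$ is their number. A nodal domain $D$ is \emph{positive} or \emph{negative} according to the sign $e_D=\pm1$ of $\mu$ in $D$. It is \emph{outer} if $\partial D$ meets $\partial\Omega$, and \emph{inner} otherwise. The components of $Z$ are the \emph{interfaces}. Each lies between a positive and a negative domain, which are said to be \emph{adjacent}.

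We call a solution $u$ \emph{hyperbolic} if the linearized operator $-\Delta-2\mu\nabla u\cdot\nabla-\lambda c$, with Dirichlet conditions, has no eigenvalue on the imaginary axis. Its \emph{Morse index} is the number of eigenvalues with negative real part, counted with algebraic multiplicity.

\begin{thm}\label{th1}
Assume {\rm(A1)} and that $(P_0)$ has a solution $u_0$. Suppose that each inner nodal domain is adjacent to only one nodal domain, which is outer. Then there is $\lambda_0>0$ such that
\begin{enumerate}
\item[1)] For $\lambda\in\,]0,\lambda_0[$, problem $(P_\lambda)$ has exactly $2^k$ solutions.
\item[2)] All of them are hyperbolic, and exactly $\binom kj$ have Morse index $j$.
\item[3)] As $\lambda\to0^+$, the solution of index $0$ tends to $u_0$ in $C^1(\overline\Omega)$. The other $2^k-1$ have $L^\infty$ norm of exact order $1/\lambda$.
\end{enumerate}
\end{thm}

The geometric hypothesis is empty when all the nodal domains reach $\partial\Omega$, as for stripes. It also covers any number of islands of one sign in a sea of the other. For instance $-\Delta u=\lambda u+x_1|\nabla u|^2$ has exactly four solutions in the unit ball for small $\lambda>0$.

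The mechanism is visible in the equation $-u''=x|u'|^2$, which is solved by $u'=(\varepsilon+x^2/2)^{-1}$. A solution can make an arbitrarily large jump across an interface, provided it is higher on the positive side. Inside a nodal domain, on the contrary, its oscillation stays locally bounded. Thus $\lambda u$ is asymptotically piecewise constant, and one has to find which jumps occur. We now do this for an arbitrary arrangement of the nodal domains.
\medskip

We identify a set of nodal domains with the open set made of these domains and of the points of $\Omega$ lying on an interface between two of them. A \emph{cluster} is a nonempty connected set $\omega$ of nodal domains which does not contain both a positive and a negative outer domain. Its boundary is the disjoint union of two compact sets $\partial^+\omega$ and $\partial^-\omega$, which border its positive and its negative domains respectively. We consider the ergodic problem
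$$
-\Delta w=\kappa c+\mu|\nabla w|^2+h\ \mbox{ in }\omega,\qquad w\to-\infty\mbox{ at }\partial^+\omega,\qquad w\to+\infty\mbox{ at }\partial^-\omega, \eqno{(E_\omega)}
$$
whose unknowns are $\kappa\in\R$ and $w\in W^{2,q}_{loc}(\omega)$, with $q>N$ fixed. We shall see that if a solution exists, then $\kappa=\kappa(\omega)$ is unique and $w=w_\omega$ is unique up to an additive constant.

A \emph{partition} splits the nodal domains into \emph{blocks}: some clusters (possibly none), and a possibly empty set $G$, the \emph{ground}, each component of which contains an outer domain. An interface is \emph{cut} if its two sides lie in different blocks. Let $Z_G$ be the union of the cut interfaces bordering $G$. The problem on the ground is to find $w\in W^{2,q}_{loc}(\overline G\setminus Z_G)$ with
$$
\left\{\begin{array}{l}
-\Delta w=\mu|\nabla w|^2+h \mbox{ in } G,\qquad w=0\mbox{ on }(\partial G\cap\partial\Omega)\setminus Z_G,\\[1mm]
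\mbox{if an interface }\Sigma\subset Z_G\mbox{ borders }D\subset G,\mbox{ then } e_Dw \mbox{ is bounded}\\
\mbox{above near }\Sigma\mbox{ and tends to }-\infty\mbox{ at the points of }\Sigma\cap\Omega.
\end{array}\right. \eqno{(D_G)}
$$
Note that $(D_\Omega)$ is $(P_0)$.

\begin{defn}
A partition $\pi$ is a \emph{pattern} if $(D_G)$ and the problems $(E_\omega)$ for its clusters are solvable, and if its \emph{level function} $g^\pi$, equal to $\kappa(\omega)$ on each cluster $\omega$ and to $0$ on $G$, satisfies the following:
\begin{enumerate}
\item[(a)] across each cut interface, $g^\pi$ is strictly larger on the positive side;
\item[(b)] $e_Dg^\pi>0$ on each outer domain $D$ which is not in the ground.
\end{enumerate}
\end{defn}

Our non-resonance condition concerns only the clusters for which $(E_\omega)$ is solvable:
$$
\kappa(\omega)\neq0,\qquad\mbox{and}\qquad \kappa(\omega)\ne\kappa(\omega')\ \mbox{ if }\omega,\omega'\mbox{ are disjoint and adjacent.} \leqno{\mathbf{(A2)}}
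$$

\begin{thm}\label{th2}
Assume {\rm(A1)} and {\rm(A2)}. There are $\lambda_0>0$ and, for each pattern $\pi$, a $C^1$ curve $\lambda\mapsto u^\pi_\lambda$ defined on $]0,\lambda_0[$, such that
\begin{enumerate}
\item[1)] For $\lambda\in\,]0,\lambda_0[$, the functions $u_\lambda^\pi$ are pairwise distinct and are exactly the solutions of $(P_\lambda)$.
\item[2)] $u_\lambda^\pi$ is hyperbolic, and its Morse index is the number of clusters of $\pi$.
\item[3)] As $\lambda\to0^+$, $\lambda u^\pi_\lambda$ stays bounded and tends to $g^\pi$ locally uniformly in $\Omega\setminus Z$. On each cluster $\omega$, $\nabla u_\lambda^\pi\to\nabla w_\omega$ locally uniformly. On the ground, $u^\pi_\lambda$ stays locally bounded.
\end{enumerate}
\end{thm}

\begin{remark}\label{generic}
Condition (A2) is generic. For any $h$, it holds for $h+c\sum_Dt_D\one_D$ as soon as $(t_D)\in\R^k$ lies outside a closed null set; see Section \ref{proofs}. It holds automatically in the setting of Theorem \ref{th1}.
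\end{remark}

\begin{remark}
If $\partial\Omega$ is connected, the number of solutions in Theorem \ref{th2} never exceeds $2^k$. Indeed, a partition is determined by which outer domains lie in the ground and which interfaces disjoint from $\partial\Omega$ are cut. By the Jordan--Brouwer theorem, each such interface is the exterior boundary of an inner domain.
\end{remark}

Theorem \ref{th2} does not require $(P_0)$ to be solvable, and there may be solutions for small $\lambda>0$ when it is not.

\begin{cor}\label{cor}
Assume {\rm(A1)}, that there are two nodal domains, one inner and positive, the other outer and negative, and that $h=\tau c$ with $\tau\in\R$. If $\tau$ is large, then $(P_0)$ has no solution, while $(P_\lambda)$ has exactly two for small $\lambda>0$. Both tend to $-\infty$ in $\Omega\setminus Z$ as $\lambda\to0^+$.
\end{cor}

\begin{remark}
For a positive coefficient, the ergodic problem with infinite boundary values is due to Lasry and Lions \cite{LL}, and Porretta \cite{Po} showed that it governs the blow-up as $\lambda\to0^-$. These works rely on convexity in the gradient, which is lost here. For first order equations, a vanishing zero order term of non-coercive sign is studied in \cite{DW}. Theorem \ref{th1} is reminiscent of the lower bounds $2^n-1$ for the number of positive solutions of semilinear problems whose weight has $n$ positive humps and a large negative part \cite{BGH,FZ}. In our result the coefficient is fixed, solutions of every sign are counted, and the count is exact. We do not treat unbounded data, singular nodal sets or the resonant case.
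\end{remark}

The proof rests on one observation: near the boundary of a block, the solution itself, corrected by a bounded function, is a Lyapunov function (in the sense of \cite{Kh}) for the linearized operator. This replaces convexity. It yields a comparison principle for $(E_\omega)$, and it shows that the linearization asymptotically has one unstable mode per cluster. Some tools are borrowed. Pairing the weak Harnack inequality with the local maximum principle for two exponentials of $u$ comes from \cite{NS,DFJ}. Comparison through a change of unknown is in the spirit of \cite{BM}, and the fixed point formulation is adapted from \cite{ACJT}.

Section \ref{prelim} collects local tools, and Section \ref{estimates} uses them to obtain uniform estimates. The limit problems are studied in Section \ref{limit} and the linearized problem in Section \ref{linear}. Section \ref{proofs} contains the proofs of the main results, except for the computation of the Morse index, which is in the Appendix.

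\vskip9pt
\begin{center}\textbf{Notation.}\end{center}
\begin{enumerate}{\small
\item $P$ denotes a positive and $Q$ a negative nodal domain. We fix a point $x_D$ in each nodal domain and write $u_D=u(x_D)$. For a cluster $\omega$, $x_\omega$ is one of the points $x_D\in\omega$.
\item $d(x)=\min\{\dist(x,Z),\operatorname{diam}\Omega\}$, $\delta(x)=\dist(x,\partial\Omega)$ and $s=\min\{d,\delta\}$. Thus $s(x)=\dist(x,\partial D)$ for $x\in D$. We set $E_R=\{x\in\Omega:s(x)<R\}$.
\item $\bmu=\|\mu\|_\infty$ and $L_u=-\Delta-2\mu\nabla u\cdot\nabla$. The symbol $\wto$ means weak-$*$ convergence of a bounded sequence in $L^\infty$.
\item $C$ and $b$ are large and small positive constants, which may change from line to line.
\item ``By symmetry'' refers to the change of sign of $u$, $\mu$ and the source term, which exchanges positive and negative domains.}
\end{enumerate}

\section{Preliminaries}\label{prelim}

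By (A1) there are finitely many nodal domains, each is Lipschitz, and $b\,d\le|\mu|\le Cd$ a.e. We use two standard properties of a Lipschitz domain $D$.
\begin{enumerate}
\item[(G1)] For $x\in\overline D$ and $r$ small, $B_{Cr}(x)$ contains a ball of radius $r$ in $D$ on which $s\ge r$.
\item[(G2)] Each $x\in D$ is joined to $x_D$ by an arc in $D$ of length at most $C$, along which $s\ge t/C$, where $t$ is the arclength from $x$.
\end{enumerate}

Solutions in $H^1_0(\Omega)\cap L^\infty(\Omega)$ of equations like $(P_\lambda)$ with bounded coefficients belong to $W^{2,q}(\Omega)\subset C^1(\overline\Omega)$ \cite[Theorem 2.2]{DJ}. Between ordered bounded lower and upper solutions there is a solution \cite{BMP88}. We also use the local estimate for natural growth (see \cite[Chapter IV]{LU}, \cite{No}):
\begin{enumerate}
\item[(R)] If $u\in W^{2,q}(B_{2r}\cap\Omega)$ vanishes on $B_{2r}\cap\partial\Omega$, $|u|\le M$ and $|\Delta u|\le M(1+|\nabla u|^2)$, then $\|u\|_{W^{2,q}(B_r\cap\Omega)}\le C(M,r)$. The constant is uniform when $\Omega$ is replaced by its enlargements.
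\end{enumerate}
The weak and strong maximum principles are those for $W^{2,q}$ functions and locally bounded drifts \cite[Theorems 9.1 and 9.6]{GT}.

\begin{lem}\label{osc}
Let $m\le\mu\le\Lambda m$ in $B_{4r}$, with $m>0$. If $u\in W^{2,q}(B_{4r})$ satisfies $\big|\Delta u+\mu|\nabla u|^2\big|\le A$, then $\operatorname{osc}_{B_r}u\le C(N,\Lambda)\,(m^{-1}+Ar^2)$.
\end{lem}

\begin{proof}
Replacing $u$ by $m\,u(r\,\cdot)$, we may take $m=r=1$. If $A\le1$, then $-\Delta e^u\ge-e^u$ and $-\Delta e^{\Lambda u}\le\Lambda e^{\Lambda u}$. The local maximum principle with exponent $1/\Lambda$ and the weak Harnack inequality \cite[Theorems 9.20 and 8.18]{GT} give
$$
\sup_{B_1}e^{\Lambda u}\le C\Big(\int_{B_2}e^u\Big)^\Lambda\le C\inf_{B_1}e^{\Lambda u}.
$$
If $A>1$, join two points of $B_1$ by at most $C\sqrt A$ balls of radius $A^{-1/2}/2$, and apply the first case on each.
\end{proof}

\begin{lem}\label{growth}
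Let $O$ be open, $x\in O$, $m>0$ and $t\in\,]0,\infty]$. Let $V\in W^{2,q}_{loc}(O)$ satisfy $V\ge0$ and $-\Delta V+m|\nabla V|^2\ge-A$ in $O\cap B_{2r}(x)$, and $\liminf V\ge t$ at the points of $\partial O\cap B_{2r}(x)$. If $B_r(x)\setminus\{y\in O:V(y)<t\}$ has measure at least $\gamma|B_r|$, then
$$
V(x)\ge b\min\{t,1/m\}-CAr^2,
$$
where $b$ and $C$ depend only on $N$ and $\gamma$.
\end{lem}

\begin{proof}
For $t'<t$ let $W=(1-e^{-m\min\{V,t'\}})/m\le V$, extended by its maximal value outside $O$. Then $-\Delta W\ge-A$ weakly in $B_{2r}(x)$, and $W\ge\frac12\min\{t',1/m\}$ on a subset of $B_r(x)$ of measure $\gamma|B_r|$. Apply \cite[Theorem 8.18]{GT} and let $t'\to t$.
\end{proof}

\begin{lem}\label{corrector}
For each $K>0$ there are $R>0$ and $\psi\in W^{2,q}(\Omega)$ with $0\le\psi\le1$ and
\begin{equation}\label{psi}
-\Delta\psi-\bmu|\nabla\psi|^2\ge K\quad\mbox{in }E_R.
\end{equation}
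There is also a function $\psi^*\geq0$ satisfying \eqref{psi} which tends to $+\infty$ at $\Gamma=Z\cap\partial\Omega$ and belongs to $W^{2,q}_{loc}(\overline\Omega\setminus\Gamma)$.
\end{lem}

\begin{proof}
Solve $-\Delta\psi=(2K+\bmu)\one_{E_R}$ in a ball containing $\overline\Omega$, with zero boundary values. Since $|E_R|\to0$, we have $\|\psi\|_{C^1}\le1$ for small $R$, and \eqref{psi} holds even with $2K$. The set $\Gamma$ is empty or a compact submanifold of codimension two. So the Newtonian (logarithmic if $N=2$) potential of its surface measure, plus a constant, is a function $H\ge1$ on $\overline\Omega$, harmonic off $\Gamma$, which tends to $+\infty$ at $\Gamma$. The left side of \eqref{psi} is concave in $\psi$ and vanishes at $\bmu^{-1}\log H$. Take $\psi^*=\frac12(\psi+\bmu^{-1}\log H)$.
\end{proof}

\section{Uniform estimates}\label{estimates}

In this section $u$ solves
\begin{equation}\label{eq}
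-\Delta u=\mu|\nabla u|^2+f,\quad u\in W^{2,q}(\Omega)\cap H^1_0(\Omega),\qquad |f|\le A,\quad A\ge1.
\end{equation}
We call $f$ the \emph{source}. Testing with $\varphi^2$ and using Young's inequality, as in \cite{ACJT}, we get
\begin{equation}\label{test}
e_D\int_Df\varphi^2\le\int_D\frac{|\nabla\varphi|^2}{|\mu|}\qquad\mbox{for }\varphi\in C_c^\infty(D).
\end{equation}

\begin{lem}
There is $C$, independent of $u$ and $A$, such that for $x\in D$
\begin{equation}\label{chain}
|u(x)-u_D|\le C\Big(A+\frac1{d(x)}\Big(1+\log\frac{d(x)}{s(x)}\Big)\Big)\le C\Big(A+\frac1{s(x)}\Big).
\end{equation}
\end{lem}

\begin{proof}
Since $s$ and $d$ are $1$-Lipschitz, along the arc of (G2) we have $s\ge(s(x)+t)/C_1$ and $d\ge(d(x)+t)/C_1$. Cover the arc by balls centred on it, of radii $(s(x)+t)/(8C_1)$. A bounded number of them covers the part where $2^is(x)\le s(x)+t\le2^{i+1}s(x)$. By Lemma \ref{osc} or its symmetric version, the oscillation of $u$ on this part is at most
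$$
C\big(d(x)+2^is(x)\big)^{-1}+CA\,4^is(x)^2 .
$$
Now sum over the $i\geq0$ such that $2^is(x)\le C$.
\end{proof}

\begin{prop}\label{bound}
There is $M_0$ such that, for small $\lambda>0$, every solution of $(P_\lambda)$ satisfies $\lambda\|u\|_\infty\le M_0$.
\end{prop}

\begin{proof}
Let $M=\|u\|_\infty$. We may assume that $\lambda M\ge1$ and, by symmetry, that $M=\max u$. Then \eqref{eq} holds with $A=C\lambda M$. Put $K=\Lambda A$, where $\Lambda$ is a large constant independent of $u$ and $\lambda$. For small $\lambda$ we have $K\le M/2$. We claim that $u_P>M-K$ for some positive domain $P$.

Suppose not. The function $V=M-u\ge0$ satisfies $-\Delta V+\mu|\nabla V|^2\ge-A$ and equals $M$ on $\partial\Omega$. By \eqref{chain} there is $C_1$ such that, with $r=C_1/K$ and $\Lambda$ large, $V\ge K/2$ at the points of positive domains where $s\ge r$. Let $x\in\overline P\cap\Omega$ with $s(x)\le r$. By (G1) and Lemma \ref{growth} with $O=\Omega$,
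$$
V(x)\ge b\min\{K,1/m\}-CAr^2,\qquad m=\sup_{B_{Cr}(x)\cap\Omega}|\mu| .
$$
Since $m\le\bmu$ and $Ar^2\le C_1^2/\Lambda^2$, this is positive for $\Lambda$ large. If $x\in Z$, then $m\le Cr$ and we get $V(x)\ge bK$. Thus, in a negative domain, $-\Delta V\ge-A$ and $V\ge bK$ on the boundary, so that $V\ge bK-CA>0$. Hence $V>0$ in $\overline\Omega$, which is absurd. This proves the claim.

Fix $\varphi\in C_c^\infty(P)$ with $\int c\varphi^2>0$. By the claim and \eqref{chain}, $u\ge M/2-CA\ge M/4$ on the support of $\varphi$ when $\lambda$ is small. Then \eqref{test}, with $f=\lambda cu+h$, bounds $\lambda M$.
\end{proof}

The next lemma says that large jumps have a prescribed direction and are located at the interfaces. Its constants depend on $A$ but not on $u$. It has a symmetric version for negative domains.

\begin{lem}\label{order}
Let $P$ be a positive domain.
\begin{enumerate}
\item[(i)] There is $R>0$ such that $u\le u_P+C$ at the points of $\Omega$ within distance $R$ of $P$. Moreover $u_Q\le u_P+C$ if $Q$ is adjacent to $P$. If $P$ is outer, then $u_P\ge-C$, and $u$ is uniformly bounded below on each compact subset of $\overline P\setminus Z$.
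\item[(ii)] Let $\Sigma$ be an interface between $P$ and $Q$, let $1\le J\le u_P-u_Q$, $x\in\overline P$ and $r=\dist(x,\Sigma)+1/J$. Then
$$u_P-u(x)\ge b/r-C,$$
provided that $\Sigma\cap\partial\Omega=\emptyset$, or $u_P\ge J$, or $\delta(x)\ge Cr$.
\item[(iii)] If $P$ is outer, then $u\le u_P+C+\bmu^{-1}\log\big(\delta+e^{-\bmu u_P}\big)$ in $P$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf Step 1.} {\it Away from $Z$.} Let $y\in(\partial P\cap\partial\Omega)\setminus Z$, so that $\mu\ge m>0$ near $y$. There $e^{mu}$ is a positive supersolution of $-\Delta v+mAv=0$, equal to $1$ on $\partial\Omega$. The weak Harnack inequality at the boundary \cite[Theorem 8.26]{GT} gives $u\ge-C$ near $y$, whence $u_P\ge-C$ by \eqref{chain}.

Next, $v=e^{\bmu(u-u_P)}$ satisfies $-\Delta v\le\bmu Av$, and $v\le C$ on $\partial\Omega$. By \eqref{chain}, $v\le C\delta^{-C}$ near $y$, so a small power of $v$ is bounded in $L^1$. The local maximum principle at the boundary \cite[Theorem 9.26]{GT} gives $v\le C$ near $y$.

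Together with \eqref{chain}, this shows that on compact subsets of $\overline P\setminus Z$ we have $u\le u_P+C$, and also $u\ge-C$ if $P$ is outer. By symmetry, if $Q$ is outer, then $u\le C$ on compact subsets of $\overline Q\setminus Z$.

\step2 {\it Near an interface $\Sigma$ between $P$ and $Q$.} Let $\Sigma_R=\{x\in\Omega:\dist(x,\Sigma)<R\}$. Take $R$ so small that \eqref{psi} holds with $K=A$, that $\Sigma_R\subset P\cup\Sigma\cup Q$, and that $\overline{\Sigma_R}$ meets no other interface, nor $\partial\Omega$ unless $\Sigma$ does. In $\Sigma_R$,
$$-\Delta(u-\psi)-\mu\nabla(u+\psi)\cdot\nabla(u-\psi)\le0,$$
so $u\le\max_{\partial\Sigma_R}u+1$ there. If $\Sigma$ meets $\partial\Omega$, then $P$ and $Q$ are outer, and Step 1 gives $u_Q\le u_P+C$ and $u\le u_P+C$ in $\Sigma_R$.

If $\Sigma$ does not meet $\partial\Omega$, we get $u\le\max\{u_P,u_Q\}+C$ in $\Sigma_R$, and we must bound $K=u_Q-u_P$ from above. Suppose that $K$ is large, and let $V=u_Q+C-u\ge0$ in $\Sigma_R$. By \eqref{chain}, $V\ge K/2$ at the points of $P\cap\Sigma_R$ where $s\ge r=C_1/K$. Within distance $Cr$ of $\Sigma$ we have $|\mu|\le Cr$, so (G1) and Lemma \ref{growth} give $V\ge bK$ on $\Sigma$. Now take $x\in Q$ with $\dist(x,\Sigma)=R/8$. Since $\mu\le0$ in $Q$, Lemma \ref{growth} applies on $B_{R/2}(x)$ with $O=Q$, $t=bK$ and $m=1/t$. It gives $V(x)\ge b'K-C$. But $V(x)\le C$ by \eqref{chain}, so $K\le C$.

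After reducing $R$, every point of $\Omega$ within distance $R$ of $P$ is covered by Step 1 or Step 2. This proves (i).

\step3 {\it Proof of {\rm(ii)} and {\rm(iii)}.} Let $V=u_P+C-u$, which is nonnegative near $P$. In (ii) we may assume, by (i), that $r$ is small, hence that $J$ is large. By \eqref{chain} and $1/r\le J$, we have $V\ge J/2$ at the points of $Q$ where $s\ge C_1r$. By (G1) these points fill a fixed fraction of a ball $B_{C_2r}(x)$. On the double ball $|\mu|\le Cr$. Moreover, either the double ball lies in $\Omega$, or $V\ge J$ on $\partial\Omega$. Lemma \ref{growth} with $O=\Omega$ now gives (ii).

Finally, $W=e^{-\bmu V}$ satisfies $W\le1$ and $-\Delta W\le\bmu A$ near $P$, and $W\le e^{-\bmu u_P}$ on $\partial\Omega$. The usual exterior sphere barrier gives $W\le e^{-\bmu u_P}+C\delta$ in $P$, which yields (iii).
\end{proof}

\section{The limit problems}\label{limit}

A \emph{profile with source} $f\in L^\infty$ on a block is a solution of $-\Delta w=\mu|\nabla w|^2+f$ with the regularity and the boundary behaviour required in $(E_\omega)$ or $(D_G)$.

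\begin{prop}\label{compact}
Let $u_n$ solve \eqref{eq} with sources $f_n\wto f$. Along a subsequence there is a partition with the following properties.
\begin{enumerate}
\item[(i)] For adjacent $P$ and $Q$, $u_n(x_P)-u_n(x_Q)$ is bounded if they lie in the same block, and tends to $+\infty$ otherwise. If $D$ is outer and not in the ground, then $e_Du_n(x_D)\to+\infty$.
\item[(ii)] $u_n$ converges in $C^1_{loc}(\overline G\setminus Z_G)$, and $u_n-u_n(x_\omega)$ converges in $C^1_{loc}(\omega)$ for each cluster $\omega$, to profiles with source $f$.
\end{enumerate}
We then say that $(u_n)$ \emph{follows} this partition.
\end{prop}

\begin{proof}
We may assume that each of the sequences $u_n(x_D)$ and $u_n(x_P)-u_n(x_Q)$ is bounded or tends to $\pm\infty$. Join two adjacent domains when the corresponding difference is bounded. Let $G$ be the union of the resulting classes which contain an outer domain with $u_n(x_D)$ bounded. By Lemma \ref{order}(i) and its symmetric version, the other classes are clusters and (i) holds.

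Near an uncut interface, the same lemma gives $u_n(x_Q)-C\le u_n\le u_n(x_P)+C$. With \eqref{chain} and the bounds near $\partial\Omega$ in Lemma \ref{order}(i), this shows that the functions in (ii) are locally bounded. By (R) they converge along a subsequence, and the limits solve the equation.

Let $\Sigma$ be a cut interface between $P$ and $Q$. We apply Lemma \ref{order}(ii) with an arbitrarily large fixed $J$ and pass to the limit. If $P$ lies in a cluster, then either $\Sigma\cap\partial\Omega=\emptyset$ or $u_n(x_P)\to+\infty$. So the limit $w$ satisfies $w\le C-b/\dist(\cdot,\Sigma)$ in $P$. If moreover $P$ is outer, then $w\le C+\bmu^{-1}\log\delta$ by Lemma \ref{order}(iii). If $P\subset G$, then $w\le C$ in $P$, and $w\le C-b/\dist(\cdot,\Sigma)$ near each point of $\Sigma\cap\Omega$. Negative domains are treated by symmetry.
\end{proof}

We come to the Lyapunov function. Let $w$ solve $-\Delta w=\mu|\nabla w|^2+f$ in a region where $\mu$ has sign $e$, and put $V=\psi+C-ew$. A direct computation gives
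\begin{equation}\label{lyap}
L_wV=\big(-\Delta\psi-|\mu||\nabla\psi|^2-ef\big)+|\mu||\nabla V|^2 .
\end{equation}
Unless otherwise stated, $\psi$ is given by Lemma \ref{corrector} with $K=1+\|f\|_\infty$, or with the analogous bound for a sequence of sources. Then $L_wV\ge1+|\mu||\nabla V|^2$ in $E_R$.

The \emph{collar} of a cluster $\omega$ is $\omega_R=\{x\in\omega:\dist(x,\partial\omega)<R\}\subset E_R$. We take $R$ so small that $\omega_R$ avoids $x_\omega$, stays away from the interfaces inside $\omega$, and splits into disjoint parts $\omega_R^\pm$ along $\partial^\pm\omega$. Then $e=\pm1$ in $\omega_R^\pm$. The set $Y=\omega\setminus\omega_R$ is compact.

\begin{lem}\label{rate}
Let $w\in W^{2,q}_{loc}(\omega)$ solve $-\Delta w=\mu|\nabla w|^2+f$ with $f\in L^\infty$, and let $w\to-\infty$ at $\partial^+\omega$. There are $C$ and $\theta\in\,]0,1[$ such that $V=\psi+C-w$ satisfies $V\ge1$ and $\mu V\ge\theta$ in $\omega_R^+$.
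\end{lem}

\begin{proof}
Choose $C$ so that $C-w\ge1$ in $\omega^+_R$. Let $x\in P\cap\omega_R^+$ with $d=d(x)$ small. The nearest interface is part of $\partial^+\omega$, and by (G1) a fixed fraction of $B_{2d}(x)$ lies outside $P$. Lemma \ref{growth}, applied to $C-w$ with $O=P$, $t=\infty$ and $m=Cd$, gives $V(x)\ge b/d-C$. Since $V\ge1$, it follows that $V\ge b'/d$ in the whole of $\omega_R^+$. Now recall that $\mu\ge b\,d$ there.
\end{proof}

In the following comparison principle only one of the two functions is controlled on each part of the boundary.

\begin{lem}\label{comparison}
Let $\omega$ be a cluster, and let $w,w'\in W^{2,q}_{loc}(\omega)$ solve the equation with bounded sources $f\le f'$. If $w\to-\infty$ at $\partial^+\omega$ and $w'\to+\infty$ at $\partial^-\omega$, then $w-w'$ is constant and $f=f'$.
\end{lem}

\begin{proof}
Take $V$ and $\theta$ as in Lemma \ref{rate}. For $0\le t<\varepsilon^{-1/\theta}$ let $p(t)=(1-\varepsilon t^\theta)^{-1}$ and $\Phi_\varepsilon(t)=\int_0^tp$. Then $p\geq1$, $p'=\theta p(p-1)/t$, and $\Phi_\varepsilon(t)\to\infty$ as $t\to\varepsilon^{-1/\theta}$. In the set $\{x\in\omega_R^+:V<\varepsilon^{-1/\theta}\}$, which is relatively compact in $\omega$, put $\underline w=\psi+C-\Phi_\varepsilon(V)$. With $p=p(V)$ we compute
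$$
-\Delta\underline w-\mu|\nabla\underline w|^2=f+(p-1)\big(\Delta\psi+\mu|\nabla\psi|^2+f\big)+p(p-1)\Big(\frac\theta V-\mu\Big)|\nabla V|^2\le f\le f'.
$$
So $\underline w-w'$ obeys the maximum principle. It tends to $-\infty$ where $V\to\varepsilon^{-1/\theta}$, hence it is bounded above by its maximum on $Y\cap\partial\omega_R^+$. As $\varepsilon\to0$ we have $\underline w\to w$ locally uniformly, and therefore $w-w'\le\max_Y(w-w')$ in $\omega_R^+$.

The same bound holds in $\omega^-_R$ by symmetry, with $(-w',-w)$ in place of $(w,w')$. Thus $w-w'$ attains its supremum in $\omega$. Since
$$-\Delta(w-w')-\mu\nabla(w+w')\cdot\nabla(w-w')=f-f'\le0,$$
the strong maximum principle concludes the proof.
\end{proof}

\begin{cor}\label{unique}
Suppose that $(E_\omega)$ is solvable. Then $\kappa(\omega)$ is unique, and $w_\omega$ is unique up to a constant. If $(P_0)$ is solvable and $\partial\omega=\partial^\pm\omega$, then $\pm\kappa(\omega)>0$.
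\end{cor}

\begin{proof}
Uniqueness follows from Lemma \ref{comparison} and $c\not\equiv0$ in $\omega$. If $\partial\omega=\partial^+\omega$ and $\kappa(\omega)\le0$, the same lemma with $w'=u_0$ shows that $w_\omega-u_0$ is constant, which is impossible. The other case is symmetric.
\end{proof}

\begin{lem}\label{liouville}
{\rm(i)} Let $w$ be a profile on a cluster $\omega$. If $y\in W^{2,q}_{loc}(\omega)$, $L_wy\le0$ and $y\le C(1+|w|)$, then $y$ is constant.

{\rm(ii)} Let $w$ be a profile on the ground. If $y\in W^{2,q}_{loc}(\overline G\setminus Z_G)$ is bounded, $L_wy=0$, and $y=0$ on $(\partial G\cap\partial\Omega)\setminus Z_G$, then $y=0$.
\end{lem}

\begin{proof}
(i) Let $V=\psi+C-ew$ in the collar. By \eqref{lyap}, Lemma \ref{rate} and its symmetric version,
$$L_wV^{1+\theta}=(1+\theta)V^\theta\Big(L_wV-\frac\theta V|\nabla V|^2\Big)\ge0 .$$
Since $y-\varepsilon V^{1+\theta}\to-\infty$ at $\partial\omega$, the maximum principle gives $y-\varepsilon V^{1+\theta}\le\max_Yy$ in the collar. Let $\varepsilon\to0$ and apply the strong maximum principle.

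(ii) In $\{x\in G:\dist(x,Z_G)<R\}$ let $V=\psi^*+C-ew\ge0$. It tends to $+\infty$ at $Z_G\cap\Omega$ because of $w$, and at $Z_G\cap\partial\Omega$ because of $\psi^*$. Also $L_wV\ge0$ by \eqref{lyap}. Applying the maximum principle to $y-\varepsilon V$, we see that $\sup y$, if positive, is attained in $G$. Then $y$ is a positive constant on a component of $G$. This component contains an outer domain, which contradicts the boundary condition. The same applies to $-y$.
\end{proof}

Suppose that $(E_\omega)$ is solvable, and let $\varphi\in L^\infty(\omega)$. We write $\langle\varphi\rangle_\omega=\alpha$ if the equation
$$L_{w_\omega}y=\varphi-\alpha\quad\mbox{in }\omega$$
has a solution with $|y|\le C(1+|w_\omega|)$. By Lemma \ref{liouville}(i) there is at most one such $\alpha\in\R$, and it is positive if $\varphi\gneqq0$. Clearly it depends linearly on $\varphi$, and $\langle1\rangle_\omega=1$. Its existence, in the cases we need, is part of Proposition \ref{resolvent}.
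\medskip

We end this section with a remark on levels. Let $(u_n)$ follow a partition, with $\lambda_n\to0^+$ and $\lambda_nu_n$ bounded in $L^\infty$. By Proposition \ref{compact}, along a subsequence $\lambda_nu_n\to g$ locally uniformly in $\Omega\setminus Z$. The function $g$ is constant on each block and zero on the ground, and
\begin{equation}\label{weak}
g(P)\ge g(Q)\ \mbox{ if }P,Q\mbox{ are adjacent},\qquad e_D\,g(D)\ge0\ \mbox{ if }D\mbox{ is outer}.
\end{equation}

\begin{lem}\label{levels}
Assume {\rm(A2)}. If in this situation $f=cg+h$, then the partition is a pattern with level function $g$. Distinct patterns have distinct level functions.
\end{lem}

\begin{proof}
The profiles solve $(D_G)$ and $(E_\omega)$, with $\kappa(\omega)=g|_\omega$. By (A2), the inequalities \eqref{weak} are strict where the definition of a pattern requires it. For a pattern, (A2) shows that the ground consists of the domains where $g^\pi=0$, and the cut interfaces are those across which $g^\pi$ jumps.
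\end{proof}

\section{The linearized problem}\label{linear}

Assume (A2) and fix a pattern $\pi$. We say that $(\lambda_n,u_n)$ is \emph{adapted} to $\pi$ if $\lambda_n\to0^+$, if $u_n$ solves \eqref{eq} with sources $f_n\wto cg^\pi+h$, and if $\lambda_nu_n$ is bounded in $L^\infty$ and tends to $g^\pi$ in $\Omega\setminus Z$. By Lemma \ref{levels}, every subsequence has a further subsequence which follows $\pi$, and its profiles on the clusters are the $w_\omega$ up to constants. The limits below are uniquely determined, so we pass to subsequences freely.

Fix an adapted sequence and write $L_n=L_{u_n}$. In the collar of a cluster $\omega$ of $\pi$, put
$$V_n=\psi+C-e\,\big(u_n-u_n(x_\omega)\big).$$
The inequalities defining a pattern are strict, so Lemma \ref{order}(ii) applies with $J=b/\lambda_n$ at each interface contained in $\partial\omega$. On $\partial\omega\cap\partial\Omega$ we have $V_n\ge e\,u_n(x_\omega)\ge b/\lambda_n$. Together with Lemma \ref{order}(i) and \eqref{lyap}, this gives, for a suitable $C$ and large $n$,
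\begin{equation}\label{Vn}
V_n\ge1\ \mbox{ and }\ L_nV_n\ge1\ \mbox{ in }\omega_R,\qquad V_n\ge b/\lambda_n\ \mbox{ on }\partial\omega .
\end{equation}

\begin{lem}\label{average}
Let $y_n\in W^{2,q}(\Omega)$ satisfy $y_n(x_\omega)=0$, $|y_n|\le C/\lambda_n$ and $|L_ny_n|\le C$. Then $y_n$ is locally bounded in $\omega$, and $|y_n|\le CV_n$ in $\omega_R$. If $L_ny_n\wto\varphi$ in $\omega$, then $\langle\varphi\rangle_\omega=0$.
\end{lem}

\begin{proof}
Let $m_n=\max_Y|y_n|$. By \eqref{Vn} and the maximum principle, $|y_n|\le m_n+CV_n$ in $\omega_R$. Recall that $V_n$ and $\nabla u_n$ converge locally uniformly. If $m_n\to\infty$, then by elliptic estimates $y_n/m_n$ converges locally uniformly to a solution of $L_{w_\omega}y=0$ with $|y|\le1$, $y(x_\omega)=0$ and $\max_Y|y|=1$. This contradicts Lemma \ref{liouville}(i), so $m_n$ is bounded. Then $y_n$ converges to a solution of $L_{w_\omega}y=\varphi$ with $|y|\le C(1+|w_\omega|)$.
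\end{proof}

Let $S_n=\lambda_n(L_n+\lambda_n)^{-1}$, with Dirichlet conditions. This is a positive compact operator on $L^\infty(\Omega)$, of norm at most one.

\begin{prop}\label{resolvent}
For $\varphi\in L^\infty(\Omega)$ the function $\Pi\varphi=\sum_\omega\langle\varphi\rangle_\omega\one_\omega$, where $\omega$ runs over the clusters of $\pi$, is well defined. If $\varphi_n\wto\varphi$, then $S_n\varphi_n\to\Pi\varphi$ locally uniformly in $\Omega\setminus Z$. If moreover $\Pi\varphi=0$, then $\|S_n\varphi_n\|_\infty\to0$.
\end{prop}

\begin{proof}
We may assume $|\varphi_n|\le1$. Then $z_n=S_n\varphi_n$ satisfies $|z_n|\le1$ and $L_nz_n=\lambda_n(\varphi_n-z_n)$.

\step1 {\it Convergence in the blocks.} On a cluster $\omega$, apply Lemma \ref{average} to $y_n=(z_n-z_n(x_\omega))/\lambda_n$. It shows that $z_n$ tends locally uniformly to a constant $\alpha$, and then that $\langle\varphi-\alpha\rangle_\omega=0$. So $\langle\varphi\rangle_\omega$ exists and equals $\alpha$. The lemma also gives
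\begin{equation}\label{zn}
|z_n|\le|z_n(x_\omega)|+C\lambda_nV_n\quad\mbox{in }\omega_R .
\end{equation}
On the ground, $z_n$ converges in $C^1_{loc}(\overline G\setminus Z_G)$, and the limit is zero by Lemma \ref{liouville}(ii).

From now on $\Pi\varphi=0$. We suppose by contradiction, changing signs if necessary, that $\max z_n\to M>0$.

\step2 {\it The maximum is almost attained on a cut interface.} Given $K>0$, Lemma \ref{corrector} and \eqref{lyap} provide $R'$ and $\psi'$ such that, in each nodal domain $D$, the function $W_n=\psi'+C-e_D(u_n-u_n(x_D))$ satisfies $L_nW_n\ge K$ in $D\cap E_{R'}$. By Lemma \ref{order}(i) we have $0\le\lambda_nW_n\le C_1$, with $C_1$ independent of $K$. Since $L_nz_n\le2\lambda_n$, the maximum principle for $z_n-2\lambda_nW_n/K$ gives
$$\max_{\overline{D\cap E_{R'}}}z_n\le\max_{\partial(D\cap E_{R'})}z_n+2C_1/K .$$
Now $z_n=0$ on $\partial\Omega$, and by Step 1, $z_n\to0$ uniformly on $\Omega\setminus E_{R'}$ and on the uncut interfaces. As $K$ is arbitrary, there are a cut interface $\Sigma$ and points $x_n\in\Sigma$ with $z_n(x_n)\to M$.

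\step3 {\it Blow-up at the scale of the transition layer.} On $\Omega_n=(\Omega-x_n)/\lambda_n$ let
$$U_n(y)=\lambda_nu_n(x_n+\lambda_ny),\qquad \tilde z_n(y)=z_n(x_n+\lambda_ny),\qquad\tilde\mu_n(y)=\mu(x_n+\lambda_ny)/\lambda_n .$$
Then $U_n$ is bounded, $|\tilde\mu_n(y)|\le C|y|$, and
$$-\Delta U_n=\tilde\mu_n|\nabla U_n|^2+O(\lambda_n^3),\qquad-\Delta\tilde z_n=2\tilde\mu_n\nabla U_n\cdot\nabla\tilde z_n+O(\lambda_n^3).$$
By (R), $\nabla U_n$ is locally bounded up to the boundary. Hence $\tilde z_n$ is locally bounded in $W^{2,q}$ up to the boundary. It converges, on $\R^N$ or on a closed half-space, to a solution $\tilde z\le M$ of a linear equation with locally bounded drift, and $\tilde z(0)=M$. In the case of a half-space, $\tilde z$ vanishes on the boundary, which contradicts the strong maximum principle. So $\Omega_n\to\R^N$ and $\tilde z\equiv M$.

At least one side $D$ of $\Sigma$ lies in a cluster. Given $\rho>0$, (G1) provides $x_n'\in D$ with $|x_n'-x_n|\le C\rho\lambda_n$ and $s(x_n')\ge\rho\lambda_n$. Then $z_n(x_n')\to M$. On the other hand, \eqref{zn} and \eqref{chain} give $z_n(x_n')\le o(1)+C/\rho$. This is a contradiction for large $\rho$.
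\end{proof}

The following consequence is proved in the Appendix.

\begin{prop}\label{morse}
For large $n$, the Dirichlet operator $L_n-\lambda_nc$ has no eigenvalue on the imaginary axis. The number of its eigenvalues with negative real part, counted with algebraic multiplicity, is the number of clusters of $\pi$.
\end{prop}

\section{Proofs of the main results}\label{proofs}

For $\lambda>0$ and $g\in L^\infty(\Omega)$, consider the coercive problem
\begin{equation}\label{coercive}
-\Delta u+\lambda u=\mu|\nabla u|^2+h+(c+1)g,\qquad u\in W^{2,q}(\Omega)\cap H^1_0(\Omega).
\end{equation}
Using constant lower and upper solutions, we find a solution with $\lambda\|u\|_\infty\le\|h+(c+1)g\|_\infty$. It is unique by the maximum principle. We set $T_\lambda(g)=\lambda u$. Then $u$ solves $(P_\lambda)$ if and only if $\lambda u$ is a fixed point of $T_\lambda$. By the implicit function theorem $T_\lambda$ is of class $C^1$ on $L^\infty(\Omega)$, with compact derivative
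$$T_\lambda'(g)\varphi=\lambda(L_u+\lambda)^{-1}\big((c+1)\varphi\big).$$
In the next two lemmas we assume (A2), and $\pi$ is a pattern.

\begin{lem}\label{selection}
Let $\lambda_n\to0^+$, and let $g_n$ be bounded in $L^\infty$ with $g_n\to g^\pi$ in $L^1$. If $u_n=T_{\lambda_n}(g_n)/\lambda_n$, then $(\lambda_n,u_n)$ is adapted to $\pi$.
\end{lem}

\begin{proof}
The functions $\lambda_nu_n$ and the sources of $u_n$ are bounded. Along a subsequence, $(u_n)$ follows a partition $\pi'$ and $\lambda_nu_n\to g$, where $g$ satisfies \eqref{weak}. The limit source is
$$f=(cg^\pi+h)-(g-g^\pi).$$
It suffices to prove that $g=g^\pi$, and by symmetry it suffices to exclude that $\eta=\max(g-g^\pi)>0$.

Among the nodal domains where $g-g^\pi=\eta$, choose $D$ such that for no other one does $u_n(x_{D'})-u_n(x_D)$ tend to $+\infty$. Consider the block of $\pi$ and the block of $\pi'$ which contain $D$, and let $\omega$ be the component of their intersection which contains $D$. On $\omega$ we have $g-g^\pi=\eta\ne0$. So the two blocks are not both grounds, and $\omega$ is a cluster. Each interface contained in $\partial\omega$ is cut in $\pi$ or in $\pi'$. Let $w$ be the limit profile of $u_n$ on its block, and let $w'$ be a solution of the limit problem on the block of $\pi$. We check the boundary conditions of Lemma \ref{comparison}.

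Let $P\subset\omega$ be adjacent to $Q\not\subset\omega$. If their interface were cut only in $\pi$, then $g(Q)=g(P)$ and $g^\pi(Q)<g^\pi(P)$, so $g-g^\pi>\eta$ on $Q$. Hence it is cut in $\pi'$. If $P$ is outer, then $g(P)=g^\pi(P)+\eta>0$, so $P$ lies in a cluster of $\pi'$. If $P$ is inner, its interfaces are compact subsets of $\Omega$. In both cases $w\to-\infty$ at $\partial P\cap\partial\omega$.

Let $Q\subset\omega$ be adjacent to $P\not\subset\omega$. If their interface were cut only in $\pi'$, then $g^\pi(P)=g^\pi(Q)$ and $g(P)\ge g(Q)$, so $g-g^\pi=\eta$ on $P$. Moreover $u_n(x_P)-u_n(x_D)\to+\infty$, which contradicts the choice of $D$. Hence it is cut in $\pi$. If $Q$ is outer, then $g^\pi(Q)=g(Q)-\eta<0$, so $Q$ lies in a cluster of $\pi$. As before, $w'\to+\infty$ at $\partial Q\cap\partial\omega$.

On $\omega$, the source of $w$ is that of $w'$ minus $\eta$. This contradicts Lemma \ref{comparison}.
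\end{proof}

\begin{lem}\label{inject}
Given $M>\|g^\pi\|_\infty$, there are $\eta,\beta>0$ with the following property. Let
$$U=\{g\in L^\infty(\Omega):\|g\|_\infty\le M,\ \|g-g^\pi\|_1\le\eta\}.$$
For small $\lambda>0$, all $g_0,g_1\in U$ and all $\varphi\in L^\infty(\Omega)$, we have, with $g_t=(1-t)g_0+tg_1$,
\begin{equation}\label{lower}
\Big\|\varphi-\int_0^1T_\lambda'(g_t)\varphi\,dt\Big\|_\infty\ge\beta\|\varphi\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
Otherwise there are $\lambda_n\to0^+$, bounded sequences $g_{0,n},g_{1,n}\to g^\pi$ in $L^1$, and $\varphi_n\wto\varphi$ with $\|\varphi_n\|_\infty=1$, for which the left side of \eqref{lower} tends to zero. For each $t$, Lemma \ref{selection} and Proposition \ref{resolvent} show that $T'_{\lambda_n}(g_{t,n})\varphi_n\to\Pi((c+1)\varphi)$ a.e. By dominated convergence, $\varphi=\Pi((c+1)\varphi)$. So $\varphi=\sum\alpha_\omega\one_\omega$, with $\alpha_\omega=(1+\langle c\rangle_\omega)\alpha_\omega$. Since $\langle c\rangle_\omega>0$, we get $\varphi=0$. Proposition \ref{resolvent} now gives $\|T'_{\lambda_n}(g_{t,n})\varphi_n\|_\infty\to0$ for each $t$. These norms are bounded, so $\|\varphi_n\|_\infty\to0$, a contradiction.
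\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix a pattern $\pi$. Take $M$ larger than $M_0$, $\|g^\pi\|_\infty$ and $1+\|h+(c+1)g^\pi\|_\infty$, and let $U=U^\pi$ be given by Lemma \ref{inject}. Put $F_\lambda=I-T_\lambda$. By \eqref{lower}, for small $\lambda$,
\begin{equation}\label{bilip}
\|F_\lambda(g_1)-F_\lambda(g_0)\|_\infty\ge\beta\|g_1-g_0\|_\infty\qquad\mbox{for }g_0,g_1\in U.
\end{equation}
Also $F'_\lambda(g)$ is injective for $g\in U$, hence invertible by the Fredholm alternative. In particular $F_\lambda$ has at most one zero in $U$.

\step1 {\it Existence.} Let $g_\lambda=T_\lambda(g^\pi)$. Then $\|g_\lambda\|_\infty\le M-1$, and $g_\lambda\to g^\pi$ in $L^1$ by Lemma \ref{selection}. We have
$$F_\lambda(g_\lambda)=T_\lambda(g^\pi)-T_\lambda(g_\lambda)=\int_0^1T_\lambda'\big((1-t)g_\lambda+tg^\pi\big)(g^\pi-g_\lambda)\,dt .$$
Since $g^\pi-g_\lambda\wto0$, Lemma \ref{selection} and Proposition \ref{resolvent} give $\|F_\lambda(g_\lambda)\|_\infty\to0$.

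Let $B$ be the open ball of $L^\infty(\Omega)$ with centre $g_\lambda$ and radius $\rho=\min\{1,\eta/(2|\Omega|)\}$. For small $\lambda$ we have $\overline B\subset U$. The set $F_\lambda(B)$ is open, by the inverse function theorem. By \eqref{bilip}, $F_\lambda(\overline B)$ is closed and $F_\lambda(\partial B)$ is at distance at least $\beta\rho$ from $F_\lambda(g_\lambda)$. By connectedness, $F_\lambda(B)$ contains the open ball of centre $F_\lambda(g_\lambda)$ and radius $\beta\rho$, which contains $0$ for small $\lambda$.

Denote by $\lambda u_\lambda^\pi$ the zero of $F_\lambda$ in $U$. By \eqref{bilip}, $\|\lambda u_\lambda^\pi-g_\lambda\|_\infty\to0$. So $(\lambda_n,u_{\lambda_n}^\pi)$ is adapted to $\pi$ for every sequence $\lambda_n\to0^+$. Point 3) now follows from Proposition \ref{compact} and Corollary \ref{unique}, and Point 2) from Proposition \ref{morse}. There are finitely many patterns and their level functions are distinct, so the solutions $u^\pi_\lambda$ are distinct for small $\lambda$.

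\step2 {\it There is no other solution.} Let $u_n$ solve $(P_{\lambda_n})$ with $\lambda_n\to0^+$. By Proposition \ref{bound}, $\lambda_nu_n$ and the sources $\lambda_ncu_n+h$ are bounded. Along a subsequence, $(u_n)$ follows a partition, $\lambda_nu_n\to g$, and the limit source is $cg+h$. By Lemma \ref{levels}, $g=g^\pi$ for some pattern $\pi$. Then $\lambda_nu_n\in U^\pi$ for large $n$, and so $u_n=u^\pi_{\lambda_n}$. This proves Point 1).

Finally, the solutions are nondegenerate. By the implicit function theorem and the uniqueness in $U^\pi$, they depend on $\lambda$ in a $C^1$ way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Adjacent outer domains have opposite signs. So, under our hypothesis, a cluster is either a single inner domain, or an outer domain together with some of the inner domains adjacent to it. Call this single inner domain, or this outer domain, the \emph{root} of the cluster. The boundary of a cluster borders only its root. By Corollary \ref{unique},
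\begin{equation}\label{sign}
\kappa(\omega)\mbox{ has the sign of the root of }\omega,
\end{equation}
whenever it exists. Disjoint adjacent clusters have roots of opposite signs, so (A2) holds.

The partitions correspond bijectively to the subsets $\mathcal R$ of the $k$ nodal domains. Namely, the elements of $\mathcal R$ are the roots, the other outer domains are in the ground, and each other inner domain is in the block of its neighbour. The number of clusters is the cardinality of $\mathcal R$. By \eqref{sign}, conditions (a) and (b) hold as soon as the limit problems are solvable. We show that they are solvable for every $\mathcal R$.

Let $\tau>0$. Define $t=e_D\tau$ on the cluster with root $D\in\mathcal R$, and $t=0$ on the ground. For $\lambda_n\to0^+$ consider
$$-\Delta u_n=\mu|\nabla u_n|^2+h+c\,(t-\lambda_nu_n),\qquad u_n\in H^1_0(\Omega)\cap L^\infty(\Omega).$$
The functions $u_0\pm(\|u_0\|_\infty+\tau/\lambda_n)$ are upper and lower solutions, so there is a solution with $\lambda_nu_n$ bounded. Along a subsequence, $(u_n)$ follows the partition given by some set $\mathcal R'$, and $\lambda_nu_n\to g$. The limit source is $h+c(t-g)$. By \eqref{test}, $e_D(t-g)\le K_0$ on each $D$, with $K_0$ independent of $\tau$. We fix $\tau>K_0$.

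If $D\in\mathcal R$, then $e_Dg(D)\ge\tau-K_0>0$. If $D$ is outer, it is therefore not in the ground of $\mathcal R'$. If $D$ is inner, with neighbour $D'$, then $e_Dg(D')\le0$ by \eqref{weak}, so $D$ and $D'$ lie in different blocks of $\mathcal R'$. Thus $\mathcal R\subset\mathcal R'$. It follows that $t$ is constant on each block of $\mathcal R'$ and vanishes on its ground. So the limit profiles solve the limit problems of $\mathcal R'$, with $\kappa(\omega)=(t-g)|_\omega$.

Suppose that $D\in\mathcal R'\setminus\mathcal R$. By symmetry we may assume that $D$ is positive, and then $g(D)<t(D)$ by \eqref{sign}. If $D$ is outer, then $t(D)=0$, which contradicts \eqref{weak}. If $D$ is inner, its neighbour $Q$ is either a negative root or in the ground of $\mathcal R'$. So $g(Q)\ge t(Q)=t(D)>g(D)$, which again contradicts \eqref{weak}. Hence $\mathcal R'=\mathcal R$.

All $2^k$ partitions are therefore patterns, and Theorem \ref{th2} applies. For $\mathcal R=\emptyset$ the ground is $\Omega$. Proposition \ref{compact} then gives convergence in $C^1(\overline\Omega)$ to a solution of $(P_0)$, which is $u_0$ by uniqueness.
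\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The clusters are $P$, $Q$ and $\Omega$. For $\tau=0$, the previous proof shows that they have ergodic constants, with $\kappa_0(P)>0$, $\kappa_0(Q)<0$ and $\kappa_0(\Omega)<0$. For general $\tau$ the constants are $\kappa_0-\tau$. If $\tau>\kappa_0(P)$, all three are negative and $\kappa(P)>\kappa(Q)$, so (A2) holds. By Corollary \ref{unique}, $(P_0)$ has no solution, so the ground of a pattern is not $\Omega$. It is not $Q$ either, since (a) would require $\kappa(P)>0$. The two partitions with empty ground are patterns, and Theorem \ref{th2} concludes.
\end{proof}

\begin{proof}[Proof of Remark \ref{generic}]
Let $\kappa(\omega;t)$ be the ergodic constant for the datum $h+c\sum t_D\one_D$. Lemma \ref{comparison} gives $|\kappa(\omega;t)-\kappa(\omega;t')|\le\max_{D\subset\omega}|t_D-t'_D|$ whenever both constants exist. Adding $\tau$ to all the $t_D$ with $D\subset\omega$ lowers $\kappa(\omega;t)$ by $\tau$, and does not affect the clusters disjoint from $\omega$. Hence each of the finitely many equalities excluded by (A2) confines $t$ to a Lipschitz graph over a hyperplane of $\R^k$.
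\end{proof}

\section{Appendix: Proof of Proposition \ref{morse}}

We work with complex valued functions, to which Lemma \ref{average} and Proposition \ref{resolvent} extend by linearity. Let $\mathcal A_n=\lambda_n^{-1}L_n-c$, which has compact resolvent, and let $j$ be the number of clusters of $\pi$. The equation $(\mathcal A_n-\zeta)z=\varphi$ is equivalent to $z=S_n\big((c+1+\zeta)z+\varphi\big)$.

\step1 {\it The resolvent.} Let $\zeta_n\to\zeta$, where $\zeta$ is none of the negative numbers $-\langle c\rangle_\omega$. Let $\varphi_n\wto\varphi$, and let $z_n$ be a bounded sequence with $(\mathcal A_n-\zeta_n)z_n=\varphi_n$. By Proposition \ref{resolvent}, any weak-$*$ limit $z$ of $z_n$ satisfies $z=\Pi((c+1+\zeta)z+\varphi)$. Therefore
\begin{equation}\label{res}
z_n\to-\sum_\omega\frac{\langle\varphi\rangle_\omega}{\langle c\rangle_\omega+\zeta}\,\one_\omega\quad\mbox{a.e., and uniformly if }\Pi\varphi=0 .
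\end{equation}
Apply this with $\|z_n\|_\infty=1$ and $\|\varphi_n\|_\infty\to0$. It shows that, on any compact set avoiding the numbers $-\langle c\rangle_\omega$, the resolvent $(\mathcal A_n-\zeta)^{-1}$ exists and is uniformly bounded for large $n$.

\step2 {\it Bounded eigenvalues.} Take a circle in $\{\re\zeta<0\}$ surrounding all the numbers $-\langle c\rangle_\omega$. Let $\mathcal P_n=-\frac1{2\pi i}\oint(\mathcal A_n-\zeta)^{-1}d\zeta$ be the corresponding spectral projection. By \eqref{res}, if $\varphi_n\wto\varphi$, then $\mathcal P_n\varphi_n\to\Pi\varphi$ a.e., and uniformly if $\Pi\varphi=0$.

In particular the $j$ functions $\mathcal P_n\one_\omega$ are independent for large $n$. If the rank of $\mathcal P_n$ exceeded $j$ along a subsequence, there would be $\varphi_n=\mathcal P_n\varphi_n$ of norm one with $\int_\omega\varphi_n=0$ for each $\omega$. A weak-$*$ limit would satisfy $\varphi=\Pi\varphi$ and $\int_\omega\varphi=0$, hence $\varphi=0$. Then $\|\varphi_n\|_\infty\to0$, which is absurd. So the circle contains exactly $j$ eigenvalues for large $n$.

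\step3 {\it Large eigenvalues.} By Steps 1 and 2, it remains to exclude eigenvalues $\zeta_n$ with $\re\zeta_n\le0$ and $|\zeta_n|\to\infty$. Put $\sigma_n=\lambda_n\zeta_n$, and let $L_nz_n=(\lambda_nc+\sigma_n)z_n$ with $\|z_n\|_\infty=1$. Then
\begin{equation}\label{square}
L_n|z_n|^2=2(\lambda_nc+\re\sigma_n)|z_n|^2-2|\nabla z_n|^2\le2\lambda_nc|z_n|^2 ,
\end{equation}
and so $|z_n|^2\le S_n\big((2c+1)|z_n|^2\big)$. We show that $z_n\to0$ in $L^2_{loc}(\omega)$ for each cluster $\omega$. Proposition \ref{resolvent} then gives $\|z_n\|_\infty\to0$, which is the desired contradiction. Along a subsequence, one of three cases occurs.

If $|\sigma_n|\to\infty$, we multiply the equation by $\overline z_n\chi^2$ with $\chi\in C_c^\infty(\omega)$ real, and obtain
$$\|\chi\nabla z_n\|_2^2-\sigma_n\|\chi z_n\|_2^2=O\big(1+\|\chi\nabla z_n\|_2\big).$$
The real part shows that $\|\chi\nabla z_n\|_2$ is bounded. Then $|\sigma_n|\,\|\chi z_n\|_2^2$ is bounded too, and $\chi z_n\to0$ in $L^2$.

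If $\sigma_n\to\sigma\ne0$, then $z_n$ converges in $\omega$ to a bounded solution of $L_{w_\omega}z=\sigma z$. As in \eqref{square}, $L_{w_\omega}|z|^2\le-2|\nabla z|^2$. By Lemma \ref{liouville}(i), $|z|^2$ is constant. Hence $\nabla z=0$, and so $z=0$.

If $\sigma_n\to0$, we apply Lemma \ref{average} to $y_n=(z_n-z_n(x_\omega))/|\sigma_n|$, which is allowed since $\lambda_n/|\sigma_n|\to0$. It shows that $z_n$ tends to a constant $\alpha$ in $\omega$. Then $L_ny_n\wto\upsilon\alpha$, where $\upsilon=\lim\sigma_n/|\sigma_n|$, and the same lemma gives $\upsilon\alpha=0$. Thus $\alpha=0$, and the proof is complete. \qed

\end{document}
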